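\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Lower Bounds for Space-efficient Local Computation\\ of the Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Rubinfeld, Vardi and Xie (SODA 2012) gave local computation algorithms (LCAs) with polylogarithmic
time and space for two bounded-degree problems: maximal independent set, and hypergraph coloring by the
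Lov\'asz Local Lemma (LLL). For the first problem, the dependence on the degree has since been made polynomial.

We prove that this is impossible for the LLL. Let $d$ be the dependency degree and let every bad event have
probability at most $d^{-C}$, for an arbitrarily large constant $C$. For $d=\log n$, every randomized LCA needs
$d^{\Omega(\log\log n/\log\log\log n)}$ probes per query, which nearly matches the $d^{O(\log\log n)}$ upper
bound of Davies-Peck (STOC 2025). Moreover, any bound of the form $h(d)\cdot\polylog n$ must have
$h(d)\ge 2^{d^{\Omega(1)}}$. Both results hold even if the LCA keeps $n^{1-o(1)}$ bits of memory between
queries, whereas with $O(n)$ bits, $\poly(d)\log n$ probes suffice.
The same construction shows that the distributed LLL has node-averaged complexity
$\Omega(\log\log n/\log\log\log n)$, again nearly matching the known upper bound.
The proofs use random lifts of graphs and the Efron--Stein decomposition.
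\end{abstract}

\section{Introduction}

A local computation algorithm (LCA)~\cite{RTVX11} gives query access to one solution of a large problem
instance, and reads only a small part of the instance for each query. When the instance has many solutions,
the difficulty is to keep the answers consistent. The simplest method is to remember all past answers, at
the price of linear space. Alon, Rubinfeld, Vardi and Xie~\cite{ARVX12} raised the question of whether this
storage can be avoided. They showed that it can for \emph{Maximal Independent Set} and for
\emph{Hypergraph Coloring}, the classical application of the Lov\'asz Local Lemma (LLL), provided that
the degrees are constant.

Much of the later work has been about the dependence on the degree. For \emph{Maximal Independent Set}
it was lowered to exponential~\cite{RV16}, to quasi-polynomial~\cite{LRY17}, and finally to
polynomial~\cite{Gha22}. The LLL has not followed. Suppose that each bad event has probability at most $p$
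and shares variables with at most $d$ other events, and assume a \emph{polynomial criterion} $p\le d^{-C}$
with $C$ a large constant. For constant $d$, Brandt, Grunau and Rozho\v{n}~\cite{BGR21} showed that the probe
complexity is $\Theta(\log n)$. For general $d$ the best upper bound, due to Davies-Peck~\cite{Dav23,DP25}, is
\begin{equation}\label{eq:upper}
\min\bigl\{\,d^{O(\log\log n)},\ 2^{O(d)}\log n\,\bigr\}.
\end{equation}
These algorithms keep no state between queries. To our knowledge, no previous lower bound excluded an
LCA with $\poly(d)\log n$ probes.

\subsection{Our main results}

We show that both terms in (\ref{eq:upper}) are close to the truth. The hard problem is
\emph{Balanced Coloring}: color the vertices of a $k$-uniform hypergraph with $\pm1$ so that the sum over every
hyperedge is at most $\eps k$ in absolute value. The first two theorems hold under every polynomial criterion.
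They apply to randomized LCAs with error probability $1/3$ that may probe anywhere in the input, and the
random tape is not counted as space.

\begin{theorem}[Main Theorem 1 (informal)]
For $d=\log n$, every LCA for the LLL with space at most $n/2^{\sqrt{\log n}}$ makes
$d^{\Omega(\log\log n/\log\log\log n)}$ probes. In particular, no such LCA makes $\poly(d,\log n)$ probes.
\end{theorem}

\begin{theorem}[Main Theorem 2 (informal)]
If an LCA for the LLL has space at most $n/2^{\sqrt{\log n}}$ and makes $h(d)\cdot\polylog n$ probes,
then $h(d)\ge2^{d^{\Omega(1)}}$.
\end{theorem}

The restriction on space is needed. With $O(n)$ bits of memory, the method of~\cite{RTVX11} solves the same
instances with $\poly(d)\log n$ probes. So for $d=\log n$, \emph{Balanced Coloring} has an LCA with
polylogarithmically many probes, and every such LCA needs $n^{1-o(1)}$ space. The storage that was removed
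in~\cite{ARVX12} for constant degrees cannot be removed in general.

Our third result concerns distributed computing. Davies-Peck~\cite{DP25} gave a LOCAL algorithm for the LLL
in which the average node terminates after $O(\log\log n)$ rounds.

\begin{theorem}[Main Theorem 3 (informal)]
Under every polynomial criterion, the randomized node-averaged complexity of the LLL is
$\Omega(\log\log n/\log\log\log n)$.
\end{theorem}

The formal statements are Theorems~\ref{thm:main} and~\ref{thm:local}. We do not close the remaining factor of
$\log\log\log n$. For larger $d$, our exponent differs from that of (\ref{eq:upper}) by a factor of
$O(\log\log d)$.

\subsection{Techniques}

A random assignment already satisfies all but a $d^{-C}$ fraction of the constraints. A lower bound must
therefore find a \emph{rare} situation in which the algorithm errs. The algorithm will work harder whenever it
notices something unusual, so this situation must look typical from nearby.

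We start from a gadget in which every vertex lies in two hyperedges. It is a random cyclic lift of a graph of
girth about $4r$. A balanced coloring of the gadget is an almost conserved flow, so it cannot cross one cut of the
cycle clockwise and the opposite cut counterclockwise. The direction ``clockwise'' is a fair coin for each
vertex, and these coins are invisible within distance $r$. We hide the gadget by giving each vertex about $2M$ further
hyperedges. An algorithm with $M^{r/2}$ probes is then unlikely to follow the gadget for $r$ steps.

The main step is to show that, with probability at least $2^{-O(N)}$, where $N$ is the size of the gadget, the
answers correlate with the forbidden flow. This is not automatic. Each answer is an arbitrary function of many
random names, and neighboring answers depend on the same names, so changing names to correct one answer may
spoil the others. However, the algorithm cannot tell which two of the $2M$ branches at a vertex belong to the
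gadget. A typical term in the Efron--Stein expansion of its answer thus has only a $1/M$ fraction of its variables
in those two branches. We mark names at random, at a rate chosen so that many terms contain a marked name, but none in
those two branches. This resembles the isolation argument of Valiant and Vazirani~\cite{VV86}. Each vertex then
controls a part of its own answer through marked names that belong to it alone, and all the answers can be biased
at once by a product density. Since the directions are locally fair coins, the biased distribution looks
\emph{exactly} like the original one from each vertex of the two cuts.

Finally we take many independent copies. The success probability of a stateless algorithm becomes
$\exp(-n^{1-o(1)})$, which is small enough for a union bound over all contents of the memory.

\subsection{Other related work}

LCAs for the LLL and for hypergraph coloring under weaker assumptions on $p$ are given in~\cite{AGI20,DK23}.
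In the LOCAL model, the worst-case complexity of the LLL is $\Omega(\log\log n)$~\cite{BFH16} and, under a
polynomial criterion, $\poly(\log\log n)$ for all degrees~\cite{FGH26}. The lower bounds of~\cite{BFH16,BGR21}
use constant-degree instances, on which most nodes can finish early. The node-averaged lower bounds
of~\cite{BGKO22} concern independent sets and matchings.

High-girth lifts are a standard tool in distributed lower bounds~\cite{KMW16}. Hiding a local structure among
many decoy edges was used by Behnezhad, Roghani and Rubinstein~\cite{BRR23} in their LCA lower bound for
approximate matching. G\"o\"os et al.~\cite{GHL16} showed that random names make remote probes useless, and we
use their idea in a form suited to very small error probabilities. They also separated stateless deterministic
LCAs from LCAs with $O(\log n)$ bits of state, for a leader election problem. Our treatment of memory combines a
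direct product bound for decision trees with a union bound over advice, in the spirit of Nisan, Rudich and
Saks~\cite{NRS99}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:gadget} constructs the gadget.
The main technical result is proved in Section~\ref{sec:steer}. We derive the lower bounds for LCAs in
Section~\ref{sec:lca} and the distributed lower bound in Section~\ref{sec:local}.
The LCA with linear space is in Appendix~\ref{app:upper}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $[n]$ for $\{1,\dots,n\}$. Hypergraphs may have repeated
hyperedges. We identify a hypergraph with its bipartite incidence graph, and a \emph{node} is a vertex or
a hyperedge.

\subsection{Balanced colorings}

An instance of \emph{$(k,\eps,d)$-Balanced Coloring} is a $k$-uniform hypergraph on the vertex set $[n]$ in which
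every hyperedge intersects at most $d$ others. A hyperedge $a$ is \emph{balanced} under
$\chi:[n]\to\{\pm1\}$ if $|\sum_{v\in a}\chi(v)|\le\eps k$. A solution is a coloring that balances every hyperedge.
By Hoeffding's inequality, a uniformly random coloring fails to balance a given hyperedge with probability at
most $2\exp(-\eps^2k/2)$. We call $(k,\eps,d)$ \emph{$C$-admissible} if
\[
k\le d\qquad\text{and}\qquad 2\exp(-\eps^2k/2)\le d^{-C}.
\]
The LLL~\cite{EL75,AS} states that all bad events can be avoided if $ep(d+1)\le1$. So for $C\ge2$ and $d\ge4$
every instance with $C$-admissible parameters has a solution.

\subsection{Local computation algorithms}

The hyperedges, like the vertices, are named by consecutive integers. A \emph{probe} specifies the name of any
node and returns the set of names of its neighbors. A probe is at least as informative as an access to sorted
adjacency lists, so lower bounds on probes are also lower bounds on time.

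\begin{definition}\label{def:lca}
An \emph{LCA with $q$ probes and space $s$} has an unbounded read-only random tape and a state in $\{0,1\}^s$.
When its $i$-th query is the vertex $v$, it computes an answer in $\{\pm1\}$ and a new state from $i$, $v$, the
tape, the old state and at most $q$ adaptive probes. For every instance and every sequence of queries, with
probability at least $2/3$ there is a solution that agrees with all the answers.
\end{definition}

This is the model of~\cite{RTVX11,ARVX12}, except that we do not charge for randomness, for computation, or for
the memory used within a single query. By a \emph{$q$-probe rule} we mean a deterministic procedure that is
given the name of a vertex, makes at most $q$ probes, and returns $\pm1$. A rule has no state, and it need not be correct.

\subsection{The Efron--Stein decomposition}

We use the following standard facts (see~\cite[Section 8.3]{OD14}). A bounded function $f$ of finitely many
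independent random variables can be written as $f=\sum_Sf_S$, where $S$ ranges over sets of variables. The terms are
orthogonal, $f_\emptyset=\E f$, and for every set $U$ of variables
\begin{equation}\label{eq:ES}
\E[f\mid U]=\sum_{S\subseteq U}f_S .
\end{equation}
The map $f\mapsto f_S$ is linear. If $f$ is computed by a decision tree that reads at most $Q$ variables, then $f$
is a sum of functions of at most $Q$ variables each, and so $f_S=0$ for $|S|>Q$.

\section{Construction of the gadget}\label{sec:gadget}

Fix integers $r\ge8$, $k\ge3$ and $M\ge64$, and put $N=k^{5r}$.

\subsection{The gadget and its completion}

Erd\H{o}s and Sachs~\cite{ES63} proved that for all $k,g\ge3$ there is a $k$-regular graph of girth at least $g$
on at most $4k^g$ points. Taking a bipartite double cover, we get a $k$-regular bipartite graph
$G_0=(A\cup B,E_0)$ of girth at least $4r+2$ with $|E_0|\le4k^{4r+3}$. Let $\sigma=1$ on $A$ and $\sigma=-1$ on $B$.

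The \emph{gadget} is the following random hypergraph. Its vertices are the pairs $(e,t)$ with $e\in E_0$ and
$t\in\mathbb Z_{4r+2}$. Its hyperedges are the pairs $(a,t)$ with $a\in A\cup B$ and $t\in\mathbb Z_{4r+2}$.
Choose independent uniform signs $\xi_e$ for $e\in E_0$. If $e=ab$ with $\sigma(a)=\xi_e$, then the vertex $(e,t)$
lies in the two hyperedges $(a,t)$ and $(b,t+1)$. Thus, for each edge $e$ at $a$,
\begin{equation}\label{eq:members}
(a,t)\text{ contains }(e,t)\text{ if }\sigma(a)=\xi_e,\text{ and contains }(e,t-1)\text{ otherwise.}
\end{equation}
The gadget is $k$-uniform and has $(4r+2)|E_0|\le N$ vertices. Forgetting $t$ is a covering map from its incidence
graph to that of $G_0$. Give each hyperedge $(a,t)$ an independent \emph{type}, uniform in $\{1,\dots,M\}$ if $a\in A$,
and uniform in $\{M+1,\dots,2M\}$ if $a\in B$. Hyperedges of the same type are disjoint.

Let $\theta(t)=1$ for $t\in\{-r,\dots,r\}$ and $\theta(t)=-1$ for $t\in\{r+1,\dots,3r+1\}$. The \emph{target} of the
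vertex $x=(e,t)$ is $\tau_x=\theta(t)\xi_e$. We call $x$ \emph{central} if $t\in\{0,2r+1\}$.

Let $\T$ be the infinite $k$-uniform hypergraph whose incidence graph is a tree and in which every vertex lies in
one hyperedge of each type in $[2M]$. The \emph{completed gadget} is obtained by attaching to each gadget vertex
$x$ a new branch of $\T$ for each of the $2M-2$ types missing at $x$. Let $O_x$ consist of $x$ and these branches.
The sets $O_x$ are pairwise disjoint. Every node will carry an independent random \emph{label}. All vertices have
the same label distribution, and so do all hyperedges of a given type.

For gadget vertices $x,y$, let $\dist(x,y)$ be half their distance in the incidence graph. The \emph{view} of $x$
consists of the sets $O_y$ with $\dist(x,y)\le r$ and the gadget hyperedges that connect them to $x$. By the girth
condition it is a tree. We regard it up to isomorphism as a tree rooted at $x$, with its types and labels, and
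with the gadget nodes distinguished.

A view can also be sampled as follows. Label $\T$ at random and root it at a vertex. Independently of the labels,
\emph{select} two hyperedges at the root, one of uniform type from each half of $[2M]$. At every new vertex of a
selected hyperedge, select a hyperedge of uniform type from the opposite half, and continue in this way. Finally, at the
vertices of depth $2r$, delete the selected hyperedge and everything below it. The selected hyperedges play the
role of the gadget. We call this the \emph{tree coupling}. In it, each fixed node of $\T$ lies outside $O_x$ with
probability at most $1/M$.

\subsection{Two properties of the gadget}

The first lemma says that a coloring which correlates with the targets cannot always be balanced. Here $\chi$ is a
random coloring of the gadget vertices, which may depend on all the random choices. We say that $\chi$
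\emph{fails} if some gadget hyperedge is not balanced.

\begin{lemma}\label{lem:flow}
Let $0<\beta\le1$ and $\eps\le\beta/(5r)$. Then $\Pr[\chi\text{ fails}]\ge\beta\,2^{-N-1}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\E\chi(x)\ge0.4$ for all gadget vertices $x$, or $\E\chi(x)\le-0.4$ for all of them.
\item[(b)] There is a random variable $\Lambda$ with $0\le\Lambda\le2^N$ and $\E\Lambda=1$ such that
$\E[\Lambda\tau_x\chi(x)]\ge\beta$ for every central vertex $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), averaging over one hyperedge gives $0.4\le\eps+\Pr[\chi\text{ fails}]$, and $\eps\le1/40$.

For case (b), let $\Phi_t=\sum_e\xi_e\chi(e,t)$. By (\ref{eq:members}),
\[
\Phi_t-\Phi_{t-1}=\sum_{a\in A\cup B}\sigma(a)\sum_{x\in(a,t)}\chi(x).
\]
If $\chi$ does not fail, the right side is at most $\eps k|A\cup B|=2\eps|E_0|$ in absolute value. In that case the
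average of $\tau_x\chi(x)$ over the central vertices is
\[
\frac{\Phi_0-\Phi_{2r+1}}{2|E_0|}\le(2r+1)\eps\le\frac\beta2 .
\]
This average never exceeds $1$. Hence
$\beta\le\beta/2+\E[\Lambda\mathbf 1_{\chi\text{ fails}}]\le\beta/2+2^N\Pr[\chi\text{ fails}]$.
\end{proof}

The second lemma says that a bias toward the targets cannot be detected from a central vertex.

\begin{lemma}\label{lem:signs}
Let $x$ be central and let $F$ be a bounded function of the view of $x$. For each $y$ with $\dist(x,y)\le r$, let
$h_y$ be a bounded function of the view of $y$, where the function depends only on $\dist(x,y)$. Put
$\Pi=\prod_{y:\,\dist(x,y)\le r}(1+\tau_yh_y)$. Then
\[
\E[F\,\Pi]=\E F\qquad\text{and}\qquad\E[\tau_xF\,\Pi]=\E[Fh_x].
\]
\end{lemma}

\begin{proof}
Write $x=(e,t)$. Consider the gadget vertices $z$ with $\dist(x,z)\le2r$ and the gadget hyperedges containing them.
Since $G_0$ has girth at least $4r+2$, the covering map takes them isomorphically onto a tree around $e$ in $G_0$, and
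this tree does not depend on $\xi$. Transfer to this tree the types, the labels and the labeled sets $O_z$. The
transferred data have the same distribution for every $\xi$, so they are independent of $\xi$. They determine $F$,
and they determine every $h_y$ when $y$ is indexed by its image in $G_0$.

If $y=(e',t')$ and $\dist(x,y)\le r$, then $t'$ is within $r$ of $t$, so $\tau_y=\theta(t)\xi_{e'}$. Different $y$ have
different $e'$. Given the transferred data, the $\tau_y$ are therefore independent uniform signs. Averaging over
them proves both identities.
\end{proof}

\section{Steering a rule that makes few probes}\label{sec:steer}

\subsection{The problem and our main result}

We first study rules in an idealized setting. Let $m$ be a multiple of $k$. In the completed gadget, give each
vertex a uniform \emph{name} in $[m]$, and give each hyperedge of type $c$ a uniform name in $\{c\}\times[m/k]$, all
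independently. For every possible name $z$ add an \emph{auxiliary tree}. This is a separate copy of $\T$, with a root
of the appropriate kind and type that is named $z$, and with independent random names on its other nodes.

The \emph{run} of a rule from a gadget vertex $x$ is defined as follows. The rule is given the name of $x$, and $x$ is
\emph{seen}. When the rule probes a name $z$, the probe goes to the node named $z$ that this run has already seen, if there is one.
Otherwise it goes to the root of the auxiliary tree of $z$. The probed node and its neighbors are now seen, and the set
of names of the neighbors is returned. If the run ever sees two nodes with the same name, it stops with the answer $1$.
Let $\chi(x)$ be the answer of the run from $x$.

\begin{theorem}\label{thm:ideal}
Let $k\le M$, $q\le M^{r/2}$ and $\eps\le1/(50r^2)$. For every $q$-probe rule,
$\Pr[\chi\text{ fails}]\ge2^{-N}/(20r)$.
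\end{theorem}

We prove this for every choice of the names in the auxiliary trees, and we fix these names for the rest of the section.

\subsection{Comparison with the tree}

Let $f\in\{\pm1\}$ be the answer of a run from the root of a randomly named copy of $\T$, and let $\mu=\E f$.
The function $f$ depends on finitely many names. It is computed by a decision tree that reads at most
\[
Q=1+2Mq<M^{(r+3)/2}
\]
of them.

Say that the run from $x$ \emph{escapes} if it probes a gadget vertex $y$ with $\dist(x,y)=r$. Let $f_x=0$ if it
escapes and $f_x=\chi(x)$ otherwise. Until it escapes, the run stays in the view of $x$ and in the auxiliary trees.
It only receives sets of names, so $f_x$ is a function of the view of $x$.

Under the tree coupling, $f_x=f$ unless the run escapes. The run on $\T$ is independent of the selected
hyperedges. It probes at most $q$ vertices of depth $2r$, and such a vertex belongs to the gadget only if all $r$
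hyperedges on its path from the root are selected. Therefore
\begin{equation}\label{eq:escape}
\E(f-f_x)^2=\Pr[f_x=0]\le qM^{-r}\le8^{-r}.
\end{equation}

\subsection{Giving each vertex control of its answer}

We now \emph{mark} each node independently with a probability $\rho$. The label of a node consists of its name
and its mark. The marks have no effect on the runs.

\begin{lemma}\label{lem:control}
Suppose $|\mu|<1/2$. There are a value of $\rho$ and a function of views, whose value on the view of $x$ we denote
by $g_x$, with the following properties.
\begin{enumerate}
\item[(i)] $|g_x|\le2$, and $g_x$ does not depend on the names of the marked nodes outside $O_x$.
\item[(ii)] The average of $g_x$ over the names of the marked nodes in $O_x$ is zero, for every value of the other
random choices.
\item[(iii)] $\E[f_xg_x]\ge0.24/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the tree coupling. Let $W$ be the set of marked nodes and let $Z=\T\setminus O_x$. For a set $U$ of nodes,
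let $\E_U$ denote averaging over the names in $U$ with everything else fixed. Define
\[
P=\E_{W\cap Z}-\E_W,\qquad g_x=Pf_x .
\]
Then $g_x$ is a function of the view of $x$, and (i) and (ii) are immediate.

For fixed $W$ and $Z$, (\ref{eq:ES}) shows that $P$ is the orthogonal projection that \emph{keeps} the terms indexed by the
sets $S$ with $S\cap W\ne\emptyset$ and $S\cap W\cap Z=\emptyset$. In particular $\E[f_xg_x]=\E g_x^2$.

Fix a set $S$ with $1\le|S|\le Q$. There is a $j\in\{0,\dots,r+2\}$ for which $\rho=M^{-j/2}$ satisfies
$1\le\rho|S|<\sqrt M$. Each node lies in $W\cap Z$ with probability at most $\rho/M$. So for this $\rho$,
\[
\Pr[S\text{ is kept}]\ge1-(1-\rho)^{|S|}-\frac{\rho|S|}M\ge1-\frac1e-\frac18>\frac12 .
\]
The function $f$ does not depend on $W$ or $Z$, so $\E(Pf)^2=\sum_S\Pr[S\text{ is kept}]\,\E f_S^2$. The sum of this
quantity over the $r+3$ values of $j$ is at least $\Var(f)/2\ge3/8$. Choose $j$ so that
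\[
\E(Pf)^2\ge\frac3{8(r+3)}\ge\frac1{4r}.
\]
A projection does not increase norms, so (\ref{eq:escape}) gives
$\|g_x\|_2\ge\|Pf\|_2-\|f-f_x\|_2\ge\frac1{2\sqrt r}-8^{-r/2}$. As $r\ge8$, this implies (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ideal}}

We apply Lemma~\ref{lem:flow} with $\beta=1/(10r)$. By (\ref{eq:escape}), $|\E\chi(x)-\mu|\le2\cdot8^{-r}$ for every
gadget vertex $x$. So if $|\mu|\ge1/2$ we are in case (a). Otherwise take the functions of Lemma~\ref{lem:control} and put
\[
\Lambda=\prod_y\Bigl(1+\frac{\tau_yg_y}2\Bigr),
\]
where $y$ ranges over all gadget vertices. Then $0\le\Lambda\le2^N$.

Condition on everything except the names of the marked nodes in $\bigcup_yO_y$. By (i) and (ii), the factor of $y$
now depends only on names in $O_y$, and it has mean $1$. The factors are thus independent, and $\E\Lambda=1$.

Let $x$ be central and let $F$ be a bounded function of its view. If $\dist(x,y)>r$, the names of the marked nodes in
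$O_y$ affect neither $F$ nor any other factor. So the factor of $y$ can be dropped from $\E[\Lambda F]$ and from
$\E[\Lambda\tau_xF]$. Lemma~\ref{lem:signs} with $h_y=g_y/2$ then gives
\[
\E[\Lambda\mathbf 1_{f_x=0}]=\Pr[f_x=0]\le8^{-r},\qquad
\E[\Lambda\tau_xf_x]=\tfrac12\E[f_xg_x]\ge\frac{0.12}r .
\]
Since $\tau_x\chi(x)\ge\tau_xf_x-\mathbf 1_{f_x=0}$, we get $\E[\Lambda\tau_x\chi(x)]\ge0.12/r-8^{-r}\ge\beta$.
This is case (b), and Theorem~\ref{thm:ideal} follows. \qed

\section{Lower bound for LCAs}\label{sec:lca}

In the next two subsections we keep the assumptions of Theorem~\ref{thm:ideal}, with $q\ge1$, and we set
\[
m=k\,8^NM^{r+2}.
\]

\subsection{Finite instances}

A random \emph{block} is a hypergraph with vertex set $[m]$ and hyperedge names $[2M]\times[m/k]$, sampled as follows.
Sample the gadget. Give its vertices uniformly random distinct names in $[m]$, and give its hyperedges of type $c$
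uniformly random distinct names in $\{c\}\times[m/k]$. Then, independently for each $c\in[2M]$, choose a uniformly random
$k$-to-one map $\phi_c:[m]\to[m/k]$, subject to $\phi_c(v)=b$ whenever $v$ lies in a gadget hyperedge named $(c,b)$.
The hyperedge $(c,b)$ of the block is $\phi_c^{-1}(b)$. A block is $k$-uniform, and each of its hyperedges intersects
fewer than $2Mk$ others.

\begin{lemma}\label{lem:block}
The answers of any $q$-probe rule leave some hyperedge of a random block unbalanced with probability at least $4^{-N}$.
\end{lemma}

\begin{proof}
In the idealized setting, perform the runs from all gadget vertices. The gadget nodes and the nodes seen in these runs
number at most $T=5NqM$. A \emph{collision} occurs if two of them have the same name.

We first bound the probability of a collision. Fix a gadget vertex $y$. Reveal names as they are needed, first for the
run from $y$, then for the rest of the gadget, and then for the other runs. Each newly revealed random name equals the name of an earlier
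node with probability at most $Tk/m$. So this happens at some point with probability at most $T^2k/m$.
Every collision is detected in this way for some $y$. This is clear if neither node is an auxiliary root. Two roots
never have the same name. If one node is the root named $z$, choose $y$ whose run probes that root. That run had seen no node
named $z$ before, so the name of the other node is revealed later. Hence
\[
\Pr[\text{collision}]\le NT^2k/m\le25N^38^{-N}\le4^{-N}.
\]

In either setting, the \emph{transcript} consists of the signs $\xi$, the types and names in the gadget, and the probes
and replies of the runs from all gadget vertices, in a fixed order. It determines whether $\chi$ fails. Let $\pi$ be
the transcript of some idealized outcome without a collision. We claim that
\begin{equation}\label{eq:transcript}
\Pr_{\rm block}[\pi]\ \ge\ \Pr_{\rm ideal}[\pi\text{ and no collision}].
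\end{equation}
We compare conditional probabilities step by step. The signs and types have the same distribution in both settings.
Given distinct names for the gadget are at least as likely without replacement as with replacement.

Now consider a probe. Call an incidence \emph{recorded} if it is in the gadget or was returned by an earlier probe.
Every node outside the gadget, other than an auxiliary root, is first seen through its parent. So in the idealized
setting without collisions, each neighbor of the probed node either is joined to it by a recorded incidence, or has a name
that has not been revealed yet. Suppose that there are $j$ neighbors of the second kind. In $\pi$ they receive names
that have not occurred before. This has probability $(k/m)^j$ if the probed node is a vertex, and $j!/m^j$ if it is a hyperedge.

In the block, given the transcript so far, the maps $\phi_c$ are independent and uniform subject to the recorded
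incidences. Let $m_c\le m$ be the number of vertices whose hyperedge of type $c$ is not recorded. If the probed node is a vertex,
then each of the $j$ new hyperedges, of type $c$ say, is the one prescribed by $\pi$ with probability $k/m_c\ge k/m$,
independently. If it is a hyperedge of type $c$, then its $j$ new vertices are the prescribed ones with probability
$1/\binom{m_c}j\ge j!/m^j$. This proves (\ref{eq:transcript}).

Sum (\ref{eq:transcript}) over the transcripts in which $\chi$ fails. By Theorem~\ref{thm:ideal}, the rule fails on the
block with probability at least $2^{-N}/(20r)-4^{-N}\ge4^{-N}$.
\end{proof}

\subsection{Accounting for memory}

For $n\ge m$, let $H$ be the disjoint union of $\lfloor n/m\rfloor$ independent blocks, on fixed ranges of names,
together with enough isolated vertices to make $n$ in total.

\begin{lemma}\label{lem:product}
The answers of any $q$-probe rule balance all hyperedges of $H$ with probability at most $\exp(-n/m^4)$.
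\end{lemma}

\begin{proof}
We expose the blocks in rounds. In each round, expose the first unexposed block, run the rule from each of its $m$
vertices, and expose every block that these runs probe. A round exposes at most $mq+1$ blocks. Since $4q\le m$, there
are at least $n/(4m^2q)\ge n/m^3$ rounds.

Given the previous rounds, the unexposed blocks are independent random blocks. If we also fix all of them except the current
one, the rule becomes a $q$-probe rule for a single block. By Lemma~\ref{lem:block}, the round finds an
unbalanced hyperedge with conditional probability at least $4^{-N}\ge1/m$. So no round finds one with probability at
most $(1-1/m)^{n/m^3}$.
\end{proof}

\begin{lemma}\label{lem:memory}
Let $d\ge2Mk$ and $n\ge m$. If $(k,\eps,d)$-Balanced Coloring on $n$ vertices has an LCA with $q$ probes and
space $s$, then $s\ge n/m^4-\log(4n)$.
\end{lemma}

\begin{proof}
Each tape $\omega$, time $i$ and state $w$ define a $q$-probe rule $\mcA_{\omega,i,w}$. Run the LCA on $H$. First query
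the vertices $1,\dots,n$, and let $\psi$ be the coloring formed by the answers. Then query $2n$ independent uniformly random vertices.
Call a time $i\in\{n+1,\dots,3n\}$ \emph{good} if the rule given by the state before query $i$ agrees with
$\psi$ on every vertex.

At a time that is not good, the answer contradicts $\psi$ with conditional probability at least $1/n$. So the
probability that the LCA succeeds although no time is good is at most $(1-1/n)^{2n}<1/6$. Thus, with probability at
least $1/2$, the coloring $\psi$ is a solution and some time is good. In that case one of the $2n\cdot2^s$ rules
$\mcA_{\omega,i,w}$ with $n<i\le3n$ balances all of $H$. The tape is independent of $H$, so Lemma~\ref{lem:product} gives
$2n\cdot2^s\exp(-n/m^4)\ge1/2$.
\end{proof}

\subsection{Choice of parameters and main result}

\begin{theorem}\label{thm:general}
Fix $C\ge2$ and let $d$ be sufficiently large. Let $r\ge8$ be an integer, and put
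\[
\eps=\frac1{50r^2},\qquad k=\bigl\lceil2(C+1)\eps^{-2}\ln d\,\bigr\rceil .
\]
Suppose that $k\le d^{1/3}$ and $\log n\ge k^{11r}$. Then $(k,\eps,d)$ is $C$-admissible, and every LCA for
$(k,\eps,d)$-Balanced Coloring on $n$ vertices with space at most $n/2^{\sqrt{\log n}}$ makes more than $d^{r/4}$ probes.
\end{theorem}

\begin{proof}
We have $2\exp(-\eps^2k/2)\le2d^{-C-1}\le d^{-C}$. Let $M=\lceil\sqrt d\,\rceil$. Then $M\ge\max\{64,k\}$, $2Mk\le d$ and
$d^{r/4}\le M^{r/2}$. Since $\log M\le k$,
\[
\log m\le3k^{5r}+(r+3)\log M\le6k^{5r}\le\tfrac15k^{5.5r}\le\tfrac15\sqrt{\log n}.
\]
By Lemma~\ref{lem:memory}, an LCA with at most $d^{r/4}$ probes has space at least
$n\,2^{-0.8\sqrt{\log n}}-\log(4n)$, which exceeds $n/2^{\sqrt{\log n}}$.
\end{proof}

Two choices of $r$ give Main Theorems 1 and 2.

\begin{theorem}\label{thm:main}
Fix $C\ge2$, and consider LCAs with space at most $n/2^{\sqrt{\log n}}$.
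\begin{enumerate}
\item Let $n$ be sufficiently large and $(\log\log n)^{15}\le d\le2^{(\log n)^{1/500}}$. There are $k$ and $\eps$ such
that $(k,\eps,d)$ is $C$-admissible and every such LCA for $(k,\eps,d)$-Balanced Coloring makes at least
\[
d^{\textstyle\frac{\log\log n}{400(\log\log d+\log\log\log n)}}
\]
probes.
\item Let $\alpha\ge1$. If such LCAs with $h(d)\log^\alpha n$ probes exist for all $n$ and all $C$-admissible $(k,\eps,d)$,
then $h(d)\ge2^{d^{1/(500\alpha)}}$ for all sufficiently large $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:general} we have $k=O(r^4\log d)$, with a constant that depends on $C$.

For the first part, let $\ell=\log\log n$, $u=\log\log d+\log\ell$ and $r=\lfloor\ell/(50u)\rfloor$. The upper bound on
$d$ gives $u\le\ell/400$ for large $n$, so $r\ge8$ and $r\ge\ell/(100u)$. Since $k=O(\ell^4\log d)$ and
$d\ge\ell^{15}$, for large $n$ we have $k\le d^{1/3}$ and $\log k\le4u$. Hence $k^{11r}\le2^{44ur}\le\log n$.
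The number of probes therefore exceeds $d^{r/4}\ge d^{\ell/(400u)}$.

For the second part, let $r=\lfloor d^{1/(500\alpha)}\rfloor$. For large $d$ we have $r\ge8$ and
$k\le d^{1/(100\alpha)}$. Choose $n$ with $\log n=k^{11r}$. Then $\log^\alpha n\le d^{0.11r}$, and so
$h(d)\ge d^{0.14r}\ge2^{r+1}$.
\end{proof}

\section{Lower bound for node-averaged complexity}\label{sec:local}

In the LOCAL model every hyperedge is a processor. In each round, it exchanges arbitrary messages with the hyperedges
that intersect it. When it terminates it outputs the colors of its vertices, and the algorithm succeeds if the outputs
agree with one solution. In this section $n$ is the number of processors. Every node has an independent
uniform label in $[0,1]$. The labels supply the random bits, the identifiers and the order of the ports; random
identifiers are also the convention in~\cite{DP25}. A processor initially knows $n$, the parameters, and the
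labels of itself, its vertices and their hyperedges. The \emph{node-averaged complexity} is the maximum, over all
instances, of the expected average termination time of the processors.

The bias of order $1/r$ obtained in Section~\ref{sec:steer} is too small here, because a constant fraction of the
processors may run for a long time. We get a constant bias by exposing the labels in order of distance.

\begin{theorem}\label{thm:local}
Fix $C\ge2$. For every sufficiently large $n$ there is a $C$-admissible triple $(k,\eps,d)$, with
$d=O((\log\log n)^3)$, such that every LOCAL algorithm that solves $(k,\eps,d)$-Balanced Coloring with probability
at least $2/3$ has node-averaged complexity $\Omega(\log\log n/\log\log\log n)$.
\end{theorem}

\begin{proof}
Put
\[
r=\Bigl\lfloor\frac{\log\log n}{30\log\log\log n}\Bigr\rfloor,\qquad M=100,\qquad k=r^3,\qquad d=2Mk,\qquad
\eps=\frac1{50r}.
\]
Then $2\exp(-\eps^2k/2)=2\exp(-r/5000)\le d^{-C}$ for large $n$. Also $N=r^{15r}\le\sqrt{\log n}$, and
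$d^{O(r)}\le\polylog n$. Suppose that the node-averaged complexity is at most $(r-2)/200$.

\medskip\noindent\textbf{The algorithm on the tree.}
Run the algorithm on $\T$. Let $f$ be the color given to the root by its hyperedge of type $1$, if that hyperedge
terminates within $r-2$ rounds, and let $f=0$ otherwise. This depends only on the labels within distance $2r$ of the root.

There is an instance in which at least half of the processors have the same neighborhood of radius $2r$ as in $\T$.
Indeed, take $2M$ independent random partitions of $k\lfloor n/(2M)\rfloor$ vertices into $k$-sets, and pad with isolated
hyperedges. Each such neighborhood has $\polylog n$ nodes, so it contains a cycle with probability $o(1)$.
The assumption on the complexity now gives $\Pr[f=0]\le1/100$.

Next, run the algorithm on the completed gadget, with every $O_y$ cut off at depth $2r$. Let $\chi(y)$ be the color given to
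$y$ by its hyperedge of type $1$, and let $f_y$ be $f$ evaluated on the ball of radius $2r$ around $y$. Then $f_y$ is a
function of the view of $y$, and $\chi(y)=f_y$ unless $f_y=0$. We will verify the hypothesis of Lemma~\ref{lem:flow} with
$\beta=1/10$. Let $\mu=\E f$. If $|\mu|\ge1/2$ we are in case (a). So assume $|\mu|<1/2$, which gives $\Var f\ge0.74$.

\medskip\noindent\textbf{The part controlled by a vertex.}
For $0\le j\le2r$, let $U_{y,j}$ be the ball of radius $j$ around the gadget vertex $y$. Let $Y_{y,j}$ be the set of
nodes of $O_y$ at distance exactly $j$ from $y$. Given the gadget and its types, define
\[
D_{y,j}=\E[f_y\mid U_{y,j}]-\E[f_y\mid U_{y,j}\setminus Y_{y,j}],\qquad
R_j=\E[f_y\mid U_{y,j}]-\mu-\sum_{i\le j}D_{y,i},
\]
where we condition on the labels of the indicated nodes. Use the tree coupling. By (\ref{eq:ES}), $R_j$ is the sum of
$f_S$ over the nonempty sets $S\subseteq U_{y,j}$ such that all the nodes of $S$ farthest from $y$ lie outside $O_y$.
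So $(R_j)$ is a martingale. A fixed $S$ has this property with probability at most $1/M$, whence $\E R_{2r}^2\le1/M$.
By Kolmogorov's inequality, $\Pr[\max_j|R_j|>1]\le1/M$.

Put $g_{y,-1}=0$ and
\[
g_{y,j}=g_{y,j-1}+D_{y,j}\,\mathbf 1_{|g_{y,j-1}|\le3}.
\]
Since $|D_{y,j}|\le2$, we always have $|g_{y,j}|\le5$. If $\max_j|R_j|\le1$, then all partial sums of the $D_{y,j}$ lie in
$[-3,3]$, and so $g_{y,2r}=f_y-\mu-R_{2r}$. In any case $|f_y-\mu-g_{y,2r}|\le7$. Therefore
\begin{equation}\label{eq:corr}
\E[f_yg_{y,2r}]\ge\Var f-\frac1{\sqrt M}-\frac7M\ge0.57 .
\end{equation}

\medskip\noindent\textbf{The density.}
Let $\Lambda=\prod_y(1+\tau_yg_{y,2r}/5)$, so that $0\le\Lambda\le2^N$. Say that a pair $(z,i)\ne(y,j)$ \emph{precedes}
$(y,j)$ if $2\dist(y,z)+i\le j$. This relation is transitive, and it implies $i<j$. The ball $U_{y,j}$ consists of gadget
hyperedges, the set $Y_{y,j}$, and the sets $Y_{z,i}$ for the pairs that precede $(y,j)$.

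Condition on the gadget, its types, and the labels of its hyperedges. Expose the labels of the sets $Y_{y,j}$ one set at a time, in
any order that respects precedence. At each moment consider $\prod_y(1+\tau_yg_{y,j(y)}/5)$, where $j(y)$ is the last
level exposed at $y$, or $-1$ if there is none. Exposing $Y_{y,j}$ changes only the factor of $y$, by an increment of conditional mean zero.
So this product is a martingale that starts at $1$ and ends at $\Lambda$. In particular $\E\Lambda=1$.

For a central vertex $x$, choose an order that begins with the pairs preceding $(x,2r)$, followed by $(x,2r)$. At that moment
$f_x$ is determined, and the martingale equals
\[
\prod_{y:\,\dist(x,y)\le r}(1+\tau_yh_y),\qquad\text{where }h_y=\tfrac15\,g_{y,\,2r-2\dist(x,y)} .
\]
By Lemma~\ref{lem:signs} and (\ref{eq:corr}),
\[
\E[\Lambda\tau_x\chi(x)]\ \ge\ \E[\Lambda\tau_xf_x]-\E[\Lambda\mathbf 1_{f_x=0}]
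\ =\ \tfrac15\E[f_xg_{x,2r}]-\Pr[f=0]\ \ge\ \tfrac1{10}.
\]
So case (b) of Lemma~\ref{lem:flow} holds.

In both cases the algorithm fails on the truncated gadget with probability at least $2^{-\sqrt{\log n}}/20$. This
hypergraph has $\polylog n$ hyperedges. Take $n/\polylog n$ independent disjoint copies of it, and pad with isolated
hyperedges. The copies fail independently, so the algorithm succeeds with probability $o(1)$, a contradiction.
\end{proof}

\appendix

\section{An LCA with linear space for \emph{Balanced Coloring}}\label{app:upper}

The following upper bound is not new in substance. It runs the algorithm of Beck~\cite{Bec91} and Molloy and
Reed~\cite{MR98} in the order of the queries, as in~\cite{RTVX11}; see also~\cite{FG17,GHMN26}. We include a proof so
that the separation between linear and smaller space is self-contained.

\begin{theorem}
If $(k,\eps,d)$ is $8$-admissible and $d\ge6$, then $(k,\eps,d)$-Balanced Coloring has an LCA with $O(d^5\log n)$ probes,
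space $O(n)$, and error probability at most $1/n$.
\end{theorem}

\begin{proof}
The \emph{risk} of a hyperedge is the probability that it is unbalanced, given the Phase 1 colors assigned so far, when
its other vertices are colored at random. A hyperedge is \emph{dangerous} if its risk is at least $d^{-4}$.

\emph{Phase 1.} When a vertex is \emph{visited} for the first time, it is \emph{frozen} if it lies in a dangerous hyperedge,
and otherwise it gets a random color. A visit costs $O(d)$ probes. Coloring one vertex at most doubles a risk, so no risk
ever exceeds $2d^{-4}$. On query $v$ we visit $v$, and we return its color if it has one.

\emph{Phase 2.} Otherwise start from $K=\{v\}$. Repeatedly visit all vertices of all hyperedges that meet $K$, and add
the frozen ones to $K$, until $K$ stops growing. Every vertex of these hyperedges is now in $K$ or has a Phase 1 color.
Since $2ed^{-4}(d+1)\le1$, the LLL gives a coloring of $K$ that balances all of them. Store it and return the color of $v$.

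The state has $O(1)$ bits per vertex. If we went on to query every vertex we would obtain a solution, because a hyperedge
colored entirely in Phase 1 has risk less than $1$ and so is balanced. Hence the answers are consistent. A query costs
$O(d^3|K|)$ probes. Let $t=\lceil2\log n\rceil$, and abort if $|K|>k(d+1)t$.

It remains to bound the probability of aborting. Let $G$ be the intersection graph of the hyperedges. The dangerous
hyperedges that meet $K$ cover $K$, and they form a connected set in $G^2$. If $|K|>k(d+1)t$, we can greedily pick $t$ of them that
are pairwise disjoint and connected in $G^3$. The graph $G^3$ has at most $n(d+1)$ points and degree at most $d^3$, so it has at most
$n(ed^3)^t$ connected sets of size $t$. For $t$ fixed disjoint hyperedges, the product of the risks is a nonnegative
martingale, whatever the order of the visits, and it starts at no more than $d^{-8t}$. It therefore reaches $d^{-4t}$ with
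probability at most $d^{-4t}$. So the algorithm ever aborts with probability at most $n(e/d)^t\le n2^{-t}\le1/n$.
\end{proof}

\end{document}
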